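\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cX}{{\cal X}}
\newcommand{\Met}{{{\cal M}et}}
\newcommand{\Diff}{{{\cal D}iff}}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}

\title{Higher analytic torsion of the circle\\ and the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke showed that the degree two torsion class of the diffeomorphism group of
the circle is a dilogarithmic multiple of the Euler class, and that the
associated Lie algebra class is zero. We give a short proof which needs only the
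heat kernel of the real line and Stokes' theorem. The generalized Laplacian
defining the torsion turns out to be the square of a covariant derivative with
explicit parallel transport. This determines the torsion form in all positive
degrees and at every metric. Both cohomological assertions then follow from one
invariant $1$-form. We also correct a numerical factor in the original formulas.
\end{abstract}

\tableofcontents

\section{The forms $T_{2j}$ and their classes}\label{s1}

Let $F$ be the flat hermitean line bundle over $S^1=\R/\Z$ with holonomy
$\zeta=\ee^{2\pi i a}$, $0<a<1$. Its sections form the space $\cH$ of smooth
functions on $\R$ with $f(x+1)=\zeta f(x)$. We write $\Met$ for the space of
Riemannian metrics on $S^1$. The group $G:=\Diff(S^1)^0$ acts on it by
$w(f)g:=(f^{-1})^*g$. The universal covering $\tilde G$ of $G$ consists of the
diffeomorphisms of $\R$ satisfying $f(x+1)=f(x)+1$.

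We recall the Bismut/Lott torsion form \cite{BL} on $\Met$, in the
normalization of \cite{B1}. Fix a metric $g$ of length $\ell$. After a change of
coordinate by an element of $\tilde G$ we have $g=\ell^2dx^2$. The frame
$1,\ell\,dx$ identifies $\Omega^*(S^1,F)$ with $\cH\otimes\C^2$, on which we
have the matrices
$$\hat c=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
Let $V\subset T_g\Met$ be any finite-dimensional subspace. We extend scalars to
the Grassmann algebra $\Lambda V^*$, with the rule that $V^*$ anticommutes with
$\hat c$ and commutes with $z$. Let $\theta(x)\in V^*$ be the functional
$h\mapsto(h/g)(x)$. The restriction of the torsion form to $V$ is given by
\begin{equation}\label{def}
\begin{split}
D_t&:=-\sqrt t\,\ell^{-1}\hat c\,\partial_x-\theta z\ ,\\
T_{2j}&:=-(2\pi i)^{-j}\int_0^\infty
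\Tr_s\,N\big[(1+2D_t^2)\ee^{D_t^2}\big]_{2j}\,\frac{dt}{t}\ .
\end{split}
\end{equation}
Here $\Tr_s=\Tr\,z$, and $[\ \cdot\ ]_{2j}$ is the component in
$\Lambda^{2j}V^*$.

Choose a base point $g_b\in\Met$, and let $s(f_0,\dots,f_p)$ be the affine
simplex in $\Met$ with vertices $w(f_i)g_b$. A closed invariant $p$-form
$\alpha$ gives a smooth homogeneous group cocycle
$$c_\alpha(f_0,\dots,f_p):=\int_{s(f_0,\dots,f_p)}\alpha\ .$$
We shall see directly that $T_2$ is closed and invariant. The torsion class is
$\cT_2:=[c_{T_2}]\in H^2_c(G,\R)$, where $H_c^*$ is computed with smooth
cochains. Its image $\cD_*\cT_2$ in the cohomology of the Lie algebra $\cX$ of
vector fields is represented by $\cD c_{T_2}$, where
$$(\cD c)(X,Y):=2\,\partial_{t_1}\partial_{t_2}\,
c(1,\ee^{t_1X},\ee^{t_2Y})\big|_{t_1=t_2=0}\ .$$

Finally, let $\chi:\tilde G\to\R$ be any smooth function with
$\chi(f+1)=\chi(f)+1$, for instance $\chi(f)=f(0)$. Then
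\begin{equation}\label{euler}
(f,k)\mapsto\chi(fk)-\chi(f)-\chi(k)
\end{equation}
descends to an inhomogeneous cocycle on $G$. Two choices of $\chi$ differ by a
function on $G$, so they give the same class $\beta\in H_c^2(G,\R)$. This is the
Euler class, i.e.\ the class of the extension $\Z\to\tilde G\to G$. It is also
called $\beta$ in \cite{B1}.

The main result of \cite{B1} (Lemmas 4.1--4.3 there) expresses $T_2$, $\cT_2$
and $\cD_*\cT_2$ in terms of
$$L(a):=\sum_{m\ge1}\frac{\sin(2\pi am)}{m^2}\ .$$
We prove it, with corrected constants, as Theorem \ref{main}. No result of
\cite{BL} or \cite{B1} enters the proof.

\section{The heat kernel}\label{s2}

Put $\eta:=\hat c\,\theta z$. The commutation rules give
$\hat c\eta=\eta\hat c=\theta z$. Since $\hat c^2=z^2=1$, it follows that
\begin{equation}\label{eta}
\eta(x)\eta(y)=\theta(x)\theta(y)\ .
\end{equation}
With $\tau:=t/\ell^2$ we also get $D_t=-\hat c(\sqrt\tau\,\partial_x+\eta)$, and
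hence
\begin{equation}\label{square}
D_t^2=\tau\,(\partial_x+\tau^{-1/2}\eta)^2\ .
\end{equation}
Thus $D_t^2$ is a multiple of the square of a covariant derivative. On the real
line a change of gauge turns it into $\tau\partial_x^2$.

Write $\theta=\lambda+\phi'$, where $\lambda\in V^*$ is constant and
$\phi:S^1\to V^*$ has mean zero. We set
$$\Omega:=\int_0^1\phi\,\phi'\,dx\in\Lambda^2V^*\ ,\qquad
p_s(x):=(4\pi s)^{-1/2}\ee^{-x^2/4s}\ .$$

\begin{lem}\label{heat}
For $s>0$ we have
$$\Tr_s\,N\ee^{s(\partial_x+\eta)^2}
=-\sum_{m\in\Z}\zeta^m\,p_s(m)\,\ee^{m\Omega}\ .$$
\end{lem}
\proof
For $x,y\in\R$ put $\Theta(x,y):=\int_x^y\theta(r)\,dr$ and
$H(x,y):=\int_x^y\eta(r)\,dr$, and define
$$U(x,y):=\big(1+H(x,y)\big)\,\exp\int_x^y\Theta(x,r)\theta(r)\,dr\ .$$
The exponential is a finite sum of even forms, so it is central. By (\ref{eta})
we have $H^2=\Theta^2=0$ and $H\eta=\Theta\theta$. Therefore
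$$\partial_yU=\big(\eta+(1+H)H\eta\big)\exp(\dots)
=(1+H)\,\eta\,\exp(\dots)=U\eta(y)\ .$$
Moreover $U(x,x)=1$. For $W(y):=U(0,y)$ this gives
$$U(x,y)=W(x)^{-1}W(y)\ ,\qquad \partial_x+\eta=W^{-1}\circ\partial_x\circ W\ .$$

Let $f\in\Lambda V^*\otimes\cH\otimes\C^2$. As $W$ and its derivatives grow
polynomially,
$$W^{-1}\big(p_s*(Wf)\big)(x)=\int_\R p_s(x-y)\,U(x,y)f(y)\,dy$$
solves the heat equation for $(\partial_x+\eta)^2$ with initial value $f$. This
solution is again multiplied by $\zeta$ under $x\mapsto x+1$, because
$U(x+1,y+1)=U(x,y)$. Hence it equals $\ee^{s(\partial_x+\eta)^2}f$. Cutting $\R$
into unit intervals, we find that the heat kernel on the diagonal of
$S^1\times S^1$ is
$$\sum_{m\in\Z}\zeta^mp_s(m)\,U(x,x+m)\ .$$

The matrix $H$ is off-diagonal and ${\rm tr}\,zN=-1$. So
${\rm tr}\,zNU(x,x+m)$ is minus the exponential of
$$\int_x^{x+m}\big(\lambda(r-x)+\phi(r)-\phi(x)\big)\big(\lambda+\phi'(r)\big)\,dr
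=m\Omega+2m\lambda\phi(x)\ .$$
Here we used $\lambda^2=0$, the vanishing of the means of $\phi$ and $\phi'$, and
$\int_x^{x+m}(r-x)\phi'(r)\,dr=m\phi(x)$. The exponential equals
$\ee^{m\Omega}(1+2m\lambda\phi(x))$, and its integral over $x\in[0,1]$ is
$\ee^{m\Omega}$.
\hB

\begin{lem}\label{form}
For $j\ge1$ the integral in (\ref{def}) converges, and
$$T_{2j}=\frac{(2j+1)!}{(j!)^2}
\left(\sum_{m\ne0}\frac{m^j\zeta^m}{|m|^{2j+1}}\right)
\left(\frac{\Omega}{2\pi i}\right)^{j}.$$
In particular, $T_2=\frac6\pi L(a)\,\Omega$.
\end{lem}
\proof
We apply Lemma \ref{heat} with $\tau^{-1/2}\theta$ in place of $\theta$. By
(\ref{square}),
$$\Tr_s\,N\ee^{\sigma D_t^2}
=-\sum_m\zeta^mp_{\sigma\tau}(m)\,\ee^{m\Omega/\tau}\ ,\qquad\sigma>0\ .$$
Applying $1+2\partial_\sigma$ at $\sigma=1$ gives
$$\Tr_s\,N\big[(1+2D_t^2)\ee^{D_t^2}\big]_{2j}
=-\frac{\Omega^j}{j!}\sum_{m\ne0}\zeta^mm^j\,
\frac{m^2}{2\tau}\,p_\tau(m)\,\tau^{-j}\ .$$
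We have $dt/t=d\tau/\tau$, and the substitution $v=m^2/4\tau$ yields
$$\int_0^\infty\frac{m^2}{2\tau}\,p_\tau(m)\,\tau^{-j}\,\frac{d\tau}{\tau}
=\frac{2^{2j+1}\,\Gamma(j+\frac32)}{\sqrt\pi\,|m|^{2j+1}}
=\frac{(2j+1)!}{j!\,|m|^{2j+1}}\ .$$
Since $\sum_{m\neq0}|m|^{-j-1}<\infty$, we may integrate term by term.
\hB

To compare with \cite{B1}, take $g=dx^2$ and the complexified tangent vectors
$\ee^{2\pi in x}dx^2$, $|n|\le R$, with dual basis $E^n$. Then
$\phi=\sum_{n\ne0}(2\pi in)^{-1}\ee^{2\pi inx}E^n$, and on the span of these
vectors Lemma \ref{form} reads
\begin{equation}\label{fourier}
T_2=\frac{6}{\pi^2i}\,L(a)\sum_{n=1}^R\frac1n\,E^nE^{-n}\ .
\end{equation}

\section{The group cohomology class}\label{s3}

Let $P:=(0,\infty)\times\tilde G$, and define $q:P\to\Met$ by
$q(\ell,u):=\ell^2du^2$. A metric determines its length $\ell$, and it
determines the normalized arc length $u$ up to an additive constant. With
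$r(\ell,u):=u(0)$, the map $(q,r):P\to\Met\times\R$ is therefore a
diffeomorphism. The group $\tilde G$ acts on $P$ by
$f(\ell,u):=(\ell,u\circ f^{-1})$, and $q$ is equivariant.

A tangent vector of $P$ is a pair $(\dot\ell,v)\in\R\times C^\infty(S^1)$. We
define a $1$-form on $P$ by
$$\kappa(\dot\ell,v):=\int_{S^1}v\,du\ .$$
It is $\tilde G$-invariant by change of variables. Adding a constant to $u$ does
not change $\kappa$, and $\kappa(0,1)=1$. Hence
\begin{equation}\label{kappa}
\kappa=q^*\kappa_0+dr
\end{equation}
for a $1$-form $\kappa_0$ on $\Met$. Put $\omega:=d\kappa_0$. This form is
closed, and it is $G$-invariant because $q^*\omega=d\kappa$.

\begin{lem}\label{curv}
We have $\Omega=-4\omega$. In particular, the forms $T_{2j}$, $j\ge1$, are
closed and $G$-invariant.
\end{lem}
\proof
Differentiating $\kappa$ gives
\begin{equation}\label{dkappa}
d\kappa\big((\dot\ell_1,v_1),(\dot\ell_2,v_2)\big)
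=\int_{S^1}(v_2\,dv_1-v_1\,dv_2)\ .
\end{equation}
The image $h$ of $(\dot\ell,v)$ under $dq$ satisfies
$h/g=2\dot\ell/\ell+2\,dv/du$. Now $u$ is a coordinate of the kind used in
Section \ref{s2}, so $\phi(h)=2v+{\rm const}$. It follows that
$\Omega(h_1,h_2)=4\int_{S^1}(v_1\,dv_2-v_2\,dv_1)$.
\hB

\begin{lem}\label{class}
For every base point $g_b$ the cocycle $c_\omega$ represents $\beta$.
\end{lem}
\proof
Choose $\tilde g_b\in P$ over $g_b$. For $f_0,f_1\in\tilde G$ define
$$b(f_0,f_1):=\int_{s(f_0,f_1)}\kappa_0+r(f_1\tilde g_b)-r(f_0\tilde g_b)\ .$$
By (\ref{kappa}) this is the integral of $\kappa$ along any path from
$f_0\tilde g_b$ to $f_1\tilde g_b$ which covers the segment $s(f_0,f_1)$. Since
$\kappa$ is invariant and $w(f)$ is linear, $b(ff_0,ff_1)=b(f_0,f_1)$.

The function $\chi(f):=-b(1,f)$ is smooth. Replacing $f$ by $f+1$ leaves the
segment unchanged and lowers $r(f\tilde g_b)$ by $1$. Thus
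$\chi(f+1)=\chi(f)+1$. Stokes' theorem for $\kappa_0$ gives
$$c_\omega(1,f,fk)=b(1,f)+b(f,fk)-b(1,fk)=\chi(fk)-\chi(f)-\chi(k)\ ,$$
since the terms involving $r$ cancel. This is a cocycle of the form
(\ref{euler}).
\hB

The following fact is classical. We include its short proof.

\begin{lem}\label{nonzero}
The class $\beta$ is non-zero, even in the cohomology of $G$ as a discrete
group.
\end{lem}
\proof
Suppose that (\ref{euler}) equals $\psi(fk)-\psi(f)-\psi(k)$ for some function
$\psi$ on $G$. Then $\chi-\psi$ is a homomorphism $\tilde G\to\R$ which sends the
unit translation to $1$. Let $SL(2,\R)$ act on the circle of rays in $\R^2$. Its
preimage in $\tilde G$ is a covering group which contains all translations, so it
is connected. A connected Lie group with Lie algebra $sl(2,\R)$ is its own
commutator subgroup. Hence $\chi-\psi$ vanishes on all translations, a
contradiction.
\hB

\section{The Lie algebra cohomology class}\label{s4}

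Write $\tilde g_b=(\ell,u)$, and define a continuous $1$-cochain on $\cX$ by
$$\mu(X):=\int_{S^1}(Xu)\,du\ .$$
For $g_b=dx^2$ this is $\mu(\xi\partial_x)=\int_{S^1}\xi\,dx$. As in \cite{B1}, its
coboundary is $d\mu(X,Y)=\mu([X,Y])$.

\begin{lem}\label{lie}
We have $\cD c_\omega=-d\mu$.
\end{lem}
\proof
The velocity of $\ee^{tX}\tilde g_b$ at $t=0$ is $(0,-Xu)$. Let
$h_X\in T_{g_b}\Met$ be its image. The edges of the triangle
$s(1,\ee^{t_1X},\ee^{t_2Y})$ at $g_b$ are $t_1h_X+O(t_1^2)$ and
$t_2h_Y+O(t_2^2)$. The integral of $\omega$ over this triangle is therefore
$\frac12t_1t_2\,\omega(h_X,h_Y)+O(|t|^3)$. Using (\ref{dkappa}) we obtain
$$\cD c_\omega(X,Y)=\omega(h_X,h_Y)
=\int_{S^1}\big((Yu)\,d(Xu)-(Xu)\,d(Yu)\big)=-\mu([X,Y])\ .$$
\hB

We can now collect the results.

\begin{theorem}\label{main}
Let $0<a<1$.
\begin{enumerate}
\item On all of $\Met$ we have $T_2=-\frac{24}{\pi}L(a)\,\omega$. At $dx^2$ this
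form is given by (\ref{fourier}).
\item Independently of the base point,
$$\cT_2=-\frac{24}{\pi}\left(\sum_{m\ge1}\frac{\sin(2\pi am)}{m^2}\right)\beta
\ \in\ H^2_c(\Diff(S^1)^0,\R)\ .$$
This class is non-zero if and only if $a\ne\frac12$.
\item We have $\cD c_{T_2}=\frac{24}{\pi}L(a)\,d\mu$. Hence $\cD_*\cT_2=0$.
\end{enumerate}
\end{theorem}
\proof
The first assertion follows from Lemmas \ref{form} and \ref{curv}. Lemmas
\ref{class} and \ref{lie} then give the formulas in the other two. In view of
Lemma \ref{nonzero} it remains to find the zeros of $L$. We multiply the identity
$$\sum_{m\ge1}y^{m-1}\sin(2\pi am)=\frac{\sin(2\pi a)}{|1-y\zeta|^2}\ ,
\qquad 0<y<1\ ,$$
by $-\log y$ and integrate over $(0,1)$. This shows that $L(a)$ is a positive
multiple of $\sin(2\pi a)$.
\hB

\section{Concluding remarks}

\begin{enumerate}
\item The constants printed in \cite{B1} differ from ours for two reasons.

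First, the substitution $t=m^2/z$ before Lemma 4.1 there leads to
$\int_0^\infty z^{3/2}\ee^{-z/4}dz=24\sqrt\pi$. It is written with
$\ee^{-z^2/4}$, which gives $2^{3/2}\Gamma(5/4)$ instead. After this is
corrected, that lemma is exactly (\ref{fourier}).

Second, in the last evaluation of $T_2$ in \cite{B1} the coefficient functions of
two vector fields $X$ are inserted where the tangent vectors $h_X$ are needed.
This loses a factor $16\pi^2$. With both corrections the coefficient in Lemma 4.3
there becomes $-\frac{24}{\pi}L(a)$.

\item There is an independent check on the constants. The normalization of
\cite{BL} has $N/2$ and $-\theta/4$ in place of $N$ and $\theta$, which divides
$T_{2j}$ by $2\cdot16^j$. For even $j$ and $\zeta\to1$, Lemmas \ref{form} and
\ref{curv} then give
$$\frac{(2j+1)!}{2^{2j}(j!)^2}\Big(\sum_{m\ge1}m^{-j-1}\Big)
\Big(\frac{i\omega}{2\pi}\Big)^j\ .$$
These are the coefficients of \cite{BL}, Prop.~4.13, as recorded in \cite{B2},
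Sec.~2.

\item The proof in \cite{B1} finds $T_2$ from Duhamel's formula, a computation
with Fourier modes and Poisson summation. It identifies the class using the
structure of $H_c^*(G,\R)$ from \cite{F} and the area cocycle of the hyperbolic
plane.

A second route starts from the formula of Bismut/Lott for bundles with structure
group $U(1)$, where the polylogarithms already appear (\cite{BL}, Sec.~4). One
combines it with the variation formula for torsion forms (\cite{BL}, Sec.~3) and
restricts to a cocompact lattice. This is the method of \cite{B2} for
odd-dimensional spheres. It rests on the local index theorem of \cite{BL} and
determines the form only up to exact terms.

In the proof above, the identities (\ref{eta}) and (\ref{square}) replace the
analysis in both routes, and the form $\kappa$ replaces the comparison with
subgroups. We have not found this use of (\ref{square}) in the literature.

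\item The other ingredients are well known. Removing a connection on the line by
a change of gauge, and summing a heat kernel over deck transformations, are
classical devices. On the metrics of length one, $\omega$ is one of the familiar
invariant symplectic forms on $\Diff(S^1)^0/S^1$, see \cite{K}. Functions $\chi$
as in (\ref{euler}) are the connection cochains of Moriyoshi \cite{Mo}, see also
\cite{Ma}, Sec.~2. Group cocycles were obtained from a primitive of an invariant
$2$-form in \cite{ILM}. The primitive $\mu$ is the one used in \cite{B1}.

\item The third concluding remark of \cite{B1} asks for an easy computation in
higher degrees. At the level of forms, Lemmas \ref{form} and \ref{curv} provide
one: every $T_{2j}$, $j\ge1$, is an explicit multiple of $\omega^j$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BL}
J.-M. Bismut and J. Lott.
Flat vector bundles, direct images and higher real analytic torsion.
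{\em J. Amer. Math. Soc.} 8 (1995), 291--363.

\bibitem{B1}
U. Bunke.
Higher analytic torsion and cohomology of diffeomorphism groups.
arXiv:dg-ga/9712001, 1997.

\bibitem{B2}
U. Bunke.
Higher analytic torsion of sphere bundles and continuous cohomology of
$\Diff(S^{2n-1})$.
arXiv:math/9802100, 1998.

\bibitem{F}
D. B. Fuks.
{\em Cohomology of infinite-dimensional Lie algebras.}
Consultants Bureau, New York, 1986.

\bibitem{ILM}
R. S. Ismagilov, M. Losik and P. W. Michor.
A 2-cocycle on a symplectomorphism group.
{\em Mosc. Math. J.} 6 (2006), 307--315.

\bibitem{K}
A. A. Kirillov.
K\"ahler structures on $K$-orbits of the group of diffeomorphisms of a circle.
{\em Funct. Anal. Appl.} 21 (1987), 122--125.

\bibitem{Ma}
S. Maruyama.
The flux homomorphism and central extensions of diffeomorphism groups.
{\em Osaka J. Math.} 58 (2021), 319--329.

\bibitem{Mo}
H. Moriyoshi.
The Calabi invariant and central extensions of diffeomorphism groups.
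In {\em Geometry and topology of manifolds}, Springer Proc. Math. Stat. 154,
2016.

\end{thebibliography}

\end{document}
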